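\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oInn}{\overline{\mathrm{Inn}}}
\newcommand{\osigma}{\overline{\sigma}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WInn}{WInn}

\begin{document}
\title{A short proof of the conjugacy of aperiodic automorphisms modulo weakly inner automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be one of the unital simple projectionless $C^*$-algebras of Jiang and Su with a unique tracial state. Sato proved that the aperiodic elements of $\Aut(A)/\WInn(A)$ form a single conjugacy class, with an approximately inner conjugating automorphism and a correcting unitary close to $1$ in the trace norm. We give a short proof of this theorem from Connes' Rohlin lemma. An elementary fact on actions of complete groups takes the place of the intertwining estimates. The proof applies to every separable unital weakly dense $C^*$-subalgebra of the hyperfinite $\mathrm{II}_1$-factor.
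\end{abstract}

\section{Introduction}

Connes \cite{Co} proved a Rohlin lemma for aperiodic automorphisms of the hyperfinite $\mathrm{II}_1$-factor and deduced that all such automorphisms are outer conjugate. For AF-algebras, Evans and Kishimoto \cite{EK} introduced an intertwining argument which leads from the Rohlin property to outer conjugacy. The algebras of Jiang and Su \cite{JS} have no non-trivial projections, so Rohlin towers can only be found in a weak closure. For such an algebra $A$ with a unique tracial state $\tau$, Sato \cite{Sa1} therefore worked modulo the group $\WInn(A)$ of automorphisms whose extension to $\pi_\tau(A)''$ is inner. His main theorem \cite[Theorem 2.6]{Sa1} asserts that two automorphisms $\alpha$, $\beta$ of infinite order in $\Aut(A)/\WInn(A)$ satisfy $\alpha=\Ad W\circ\sigma\circ\beta\circ\sigma^{-1}$, where $\sigma\in\Aut(A)$ is approximately inner and $W$ is a unitary of $\pi_\tau(A)''$ with $\|W-1\|_2$ as small as desired. We give a new proof of this statement. The separate existence theorem for TAF-algebras in the second half of \cite{Sa1} is not considered here.

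The difficulty is to make $\sigma$ an automorphism of $A$, and not merely of its weak closure. In \cite{Sa1} this is achieved by rebuilding $A$ from special connecting maps, placing a UHF algebra between $A$ and $\pi_\tau(A)''$, and running the Evans--Kishimoto argument with ten inductive conditions. The closest later work known to us is \cite[Theorem 3.1]{Sa2}, which treats amenable group actions and nuclear $C^*$-algebras. There Haagerup's theorem on the amenability of nuclear $C^*$-algebras replaces the UHF algebra, while an induction of the same size and its convergence estimates remain.

Our observation is that the pairs $(W,\sigma)$ form a completely metrizable group, which acts on the space of aperiodic automorphisms of the factor. Convergence in this group includes both the norm convergence on $A$ and the trace norm convergence of the unitaries. By a general lemma on group actions, the theorem then reduces to a single approximation step, with no errors to be carried from one step to the next. We need neither a model for $A$ nor nuclearity. Apart from textbook facts, the only result we quote is the Rohlin lemma; in particular we do not use Connes' outer conjugacy theorem. The lemmas below are known in substance, and their origins are indicated as they appear. What we add is their combination through this group action.

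Section 2 contains the whole proof. After four lemmas we prove the general result, Theorem \ref{thm:main}, and obtain Sato's theorem as Corollary \ref{cor:sato}.

We end the introduction by fixing notation. We write $U(B)$ for the unitary group of a unital $C^*$-algebra $B$, and set $\Ad u(x)=uxu^*$ and $[x,y]=xy-yx$. Throughout, $M$ is the hyperfinite $\mathrm{II}_1$-factor with separable predual, $\tau$ is its trace, and $\|x\|_2=\tau(x^*x)^{1/2}$. An automorphism of $M$ is \emph{aperiodic} if none of its non-zero powers is inner. With pointwise $\|\cdot\|_2$-convergence, $\Aut(M)$ is a metrizable topological group. The inner automorphisms are dense in it, because any finite subset of $M$ is close to a matrix subfactor, and on a matrix subfactor any automorphism agrees with an inner one. For a fixed free ultrafilter $\omega$ on $\N$, the tracial ultrapower of $M$ is denoted by $M^\omega$. It is a finite von Neumann algebra containing $M$, and automorphisms of $M$ act on it coordinatewise.

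If $A\subset M$ is a separable unital weakly dense $C^*$-subalgebra, $\oInn(A)$ is the group of its approximately inner automorphisms, with the topology of pointwise norm convergence. It is a closed subgroup of the Polish group $\Aut(A)$. Each $\sigma\in\oInn(A)$ preserves $\tau$ and so extends to $\osigma\in\Aut(M)$. The homomorphism $\sigma\mapsto\osigma$ is continuous, since $A$ is $\|\cdot\|_2$-dense and each $\osigma$ is $\|\cdot\|_2$-isometric.

\section{Conjugacy of aperiodic automorphisms over a weakly dense $C^*$-subalgebra}

Until Corollary \ref{cor:sato}, $A$ is any separable unital weakly dense $C^*$-subalgebra of $M$.

The first lemma turns commutation in the trace norm into approximate commutation in the operator norm. For nuclear $A$ it goes back to \cite[Lemma 2.1]{Sa2}. The argument below is that of Kirchberg and R{\o}rdam \cite[Theorem 3.3]{KR}, applied to a logarithm as in \cite{Sa2}; see also \cite[Section 2.3]{Na}.

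\begin{lemma}\label{lem:lift}
Let $F\subset A$ be finite and $\varepsilon>0$. If $z\in U(M^\omega)$ commutes with $F$, then $z$ is represented by a sequence of unitaries $v_n\in A$ such that $\|[v_n,a]\|<\varepsilon$ for all $n\in\N$ and $a\in F$.
\end{lemma}

\begin{proof}
By Borel functional calculus, $z=e^{ih}$ for a self-adjoint $h\in M^\omega$ commuting with $F$. The natural map $q:\ell^\infty(\N,A)\to M^\omega$ is onto by Kaplansky's density theorem, so $h=q(x)$ with $x=x^*$. Regarding each $a\in F$ as a constant sequence, we have $[x,a]\in\ker q$. The ideal $\ker q$ has an approximate unit $(f_\lambda)$ of positive contractions which is quasicentral in $\ell^\infty(\N,A)$ \cite[Theorem 1]{Ar}. The self-adjoint elements $y_\lambda=(1-f_\lambda)x(1-f_\lambda)$ satisfy $q(y_\lambda)=h$ and
\[
\|[e^{iy_\lambda},a]\|\leq\|[y_\lambda,a]\|\leq 2\|x\|\,\|[f_\lambda,a]\|+\|(1-f_\lambda)[x,a]\|\longrightarrow0,\qquad a\in F.
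\]
Take $(v_n)_n=e^{iy_\lambda}$ for a sufficiently large $\lambda$.
\end{proof}

Next we recall Connes' Rohlin lemma \cite[Theorem 1.2.5 and Section 2.1]{Co}. It is stated there in terms of central sequences, for automorphisms having no centrally trivial non-zero power. For $M$ this hypothesis is aperiodicity, since centrally trivial automorphisms of $M$ are inner, as is also shown in \cite{Co}.

\begin{lemma}[Connes]\label{lem:rohlin}
Let $\theta\in\Aut(M)$ be aperiodic. For any $k\geq2$, finite $S\subset M$, and $\eta>0$, there are projections $e_j\in M$, $j\in\Z/k\Z$, with sum $1$ such that
\[
\|\theta(e_j)-e_{j+1}\|_2<\eta,\qquad \|[e_j,x]\|_2<\eta,\qquad j\in\Z/k\Z,\ x\in S.
\]
\end{lemma}

Connes' computation for the stability of $\theta$, followed by Lemma \ref{lem:lift}, gives the approximation step. A similar statement appears in \cite[Section 3]{Sa2}.

\begin{lemma}\label{lem:stable}
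Let $\theta\in\Aut(M)$ be aperiodic, $F\subset A$ finite (possibly empty), and $\varepsilon>0$. Suppose that $u_n\in U(M)$ satisfy $\lim_n\|[\theta^j(u_n),a]\|_2=0$ for all $j\geq0$ and $a\in F$. Then there are $n\in\N$ and $v\in U(A)$ such that
\[
\|u_n\theta(v)-v\|_2<\varepsilon,\qquad \|[v,a]\|<\varepsilon,\quad a\in F.
\]
\end{lemma}

\begin{proof}
Let $u=(u_n)_n\in U(M^\omega)$, and choose $k\geq2$ with $2k^{-1/2}<\varepsilon$. In the $n$th coordinate, apply Lemma \ref{lem:rohlin} with $\eta=1/n$ and $S=F\cup\{\theta^j(u_n):0\leq j<k\}$. This gives projections $e_j\in M^\omega$, $j\in\Z/k\Z$, with sum $1$ and $\theta(e_j)=e_{j+1}$, which commute with $F$ and with $u,\theta(u),\dots,\theta^{k-1}(u)$. Each has trace $1/k$.

Put $c_0=1$ and $c_j=u\theta(u)\cdots\theta^{j-1}(u)$ for $1\leq j\leq k$. These unitaries commute with $F$ and with all the $e_i$, so $z=\sum_{j=0}^{k-1}c_je_j$ is a unitary commuting with $F$. Since $u\theta(c_je_j)=c_{j+1}e_{j+1}$, we have
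\[
\|u\theta(z)-z\|_2=\|(c_k-1)e_0\|_2\leq2k^{-1/2}<\varepsilon.
\]
Represent $z$ by $(v_n)_n$ as in Lemma \ref{lem:lift}. Then $\lim_{n\to\omega}\|u_n\theta(v_n)-v_n\|_2<\varepsilon$, so $v=v_n$ works for some $n$.
\end{proof}

The last lemma is purely topological. It is a version of the back-and-forth step in proofs of Effros' open mapping theorem \cite{Ef}, in particular that of Ancel \cite{An}. We give the proof, since we do not know in advance that our action is transitive.

\begin{lemma}\label{lem:orbit}
Let a completely metrizable topological group $G$ act continuously on a Hausdorff space $X$. Suppose that
\begin{equation}\tag{$*$}\label{eq:star}
\overline{Nx}\ \text{is a neighborhood of $x$, for all $x\in X$ and all neighborhoods $N$ of $1_G$.}
\end{equation}
If $x,y\in X$ and $P,Q\subset G$ are open sets with $Px\cap\overline{Qy}\neq\emptyset$, then $Px\cap Qy\neq\emptyset$.
\end{lemma}

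\begin{proof}
If $O\subset G$ is open, $g\in O$, and $p\in X$, then $\overline{Op}$ is a neighborhood of $gp$; this is \eqref{eq:star} for the point $gp$ and $N=Og^{-1}$.

Fix a complete metric on $G$, and put $P_0=P$ and $Q_0=Q$. Suppose that $P_n$, $Q_n$ are open and that $g_nx\in\overline{Q_ny}$ for some $g_n\in P_n$. Choose an open set $P_{n+1}\ni g_n$ of diameter less than $2^{-n}$ with $\overline{P_{n+1}}\subset P_n$. Being a neighborhood of $g_nx$, the set $\overline{P_{n+1}x}$ contains $h_ny$ for some $h_n\in Q_n$. Choose an open set $Q_{n+1}\ni h_n$ of diameter less than $2^{-n}$ with $\overline{Q_{n+1}}\subset Q_n$. Being a neighborhood of $h_ny$, the set $\overline{Q_{n+1}y}$ meets $P_{n+1}x$, and the construction continues.

By completeness, the $P_n$ shrink to a point $g\in P$ and the $Q_n$ to a point $h\in Q$. If $gx$ and $hy$ had disjoint open neighborhoods, these would contain $P_nx$ and $Q_ny$ respectively for large $n$, contrary to $P_nx\cap\overline{Q_ny}\neq\emptyset$. Hence $gx=hy$.
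\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $A$ be a separable unital weakly dense $C^*$-subalgebra of $M$, and let $\alpha,\beta\in\Aut(M)$ be aperiodic. For every $\varepsilon>0$ there are $\sigma\in\oInn(A)$ and $W\in U(M)$ such that
\[
\alpha=\Ad W\circ\osigma\circ\beta\circ\osigma^{-1},\qquad\|W-1\|_2<\varepsilon.
\]
\end{theorem}

\begin{proof}
Give $U(M)$ the complete metric induced by $\|\cdot\|_2$. Let $G$ be the semidirect product $U(M)\rtimes\oInn(A)$ with the product topology, so that $(w,\sigma)(w',\sigma')=(w\osigma(w'),\sigma\sigma')$. It is a completely metrizable topological group, and the open sets
\[
N(F,\delta)=\{(w,\sigma):\|w-1\|_2<\delta,\ \|\sigma(a)-a\|<\delta\text{ for all }a\in F\},
\]
with $F\subset A$ finite and $\delta>0$, form a neighborhood basis at $1_G$. The group $G$ acts continuously on the space $X\subset\Aut(M)$ of aperiodic automorphisms by
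\[
(w,\sigma)\cdot\theta=\Ad w\circ\osigma\circ\theta\circ\osigma^{-1}.
\]
For $\theta\in X$, the set $\{\Ad u\circ\theta:u\in U(M)\}$ is a dense subset of $X$. Moreover, for any $u\in U(M)$ and $v\in U(A)$,
\[
\Ad u\circ\theta=(u\theta(v)v^*,\Ad v)\cdot\theta.
\]
Hence Lemma \ref{lem:stable} has the following consequence.
\begin{equation}\label{eq:key}
\begin{gathered}
\text{If }\lim_n\|[\theta^j(u_n),a]\|_2=0\text{ for all $j\geq0$ and $a\in F$,}\\
\text{then }\Ad u_n\circ\theta\in N(F,\delta)\cdot\theta\text{ for some $n$.}
\end{gathered}
\end{equation}

We check \eqref{eq:star}. Suppose that the closure of $N(F,\delta)\cdot\theta$ is not a neighborhood of $\theta$. Its open complement then meets every neighborhood of $\theta$. By density there are $u_n\in U(M)$ such that $\Ad u_n\circ\theta\to\theta$ while no $\Ad u_n\circ\theta$ lies in $N(F,\delta)\cdot\theta$. But $\Ad u_n\to\id$ gives $\|[\theta^j(u_n),a]\|_2=\|[u_n,\theta^{-j}(a)]\|_2\to0$ for all $j$ and $a$, which contradicts \eqref{eq:key}.

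Now let $P=N(\emptyset,\varepsilon/2)$. Applying \eqref{eq:key} to constant sequences with $F=\emptyset$, we see that $P\cdot\beta$ contains $\Ad u\circ\beta$ for every $u\in U(M)$, and so is dense in $X$. Lemma \ref{lem:orbit}, with $Q=P$, yields $g=(w_1,\sigma_1)$ and $h=(w_2,\sigma_2)$ in $P$ such that $g\cdot\alpha=h\cdot\beta$. Thus $\alpha=(W,\sigma)\cdot\beta$, where
\[
(W,\sigma)=g^{-1}h=\bigl(\osigma_1^{-1}(w_1^*w_2),\,\sigma_1^{-1}\sigma_2\bigr),
\]
and $\|W-1\|_2=\|w_2-w_1\|_2<\varepsilon$.
\end{proof}

The following statement is \cite[Theorem 2.6]{Sa1}, without the assumptions made there on projections, on $K_1(A)$, and on the connecting maps.

\begin{corollary}\label{cor:sato}
Let $A$ be a unital simple inductive limit of a sequence of dimension drop algebras, infinite dimensional and with a unique tracial state $\tau$. Suppose that $\alpha,\beta\in\Aut(A)$ are aperiodic in $\Aut(A)/\WInn(A)$. For every $\varepsilon>0$ there are an approximately inner $\sigma\in\Aut(A)$, an automorphism $\gamma\in\WInn(A)$, and $W\in U(\pi_\tau(A)'')$ such that
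\[
\alpha=\gamma\circ\sigma\circ\beta\circ\sigma^{-1},\qquad\pi_\tau\circ\gamma=\Ad W\circ\pi_\tau,\qquad\|W-1\|_2<\varepsilon.
\]
\end{corollary}

\begin{proof}
The algebra $A$ is separable, and by simplicity we may identify it with $\pi_\tau(A)$. As $\tau$ is unique, $\pi_\tau(A)''$ is a $\mathrm{II}_1$-factor. It is hyperfinite, because the weak closures of the building blocks form an increasing sequence of type I algebras with weakly dense union. Both $\alpha$ and $\beta$ preserve $\tau$, and the hypothesis says precisely that their extensions to this factor are aperiodic. Let $\sigma$ and $W$ be given by Theorem \ref{thm:main}. Then $\gamma=\alpha\circ\sigma\circ\beta^{-1}\circ\sigma^{-1}$ is an automorphism of $A$ whose extension is $\Ad W$.
\end{proof}

\begin{remark}
For $A\subset M$ as in Theorem \ref{thm:main}, the same argument shows that every automorphism of $M$ has the form $\Ad w\circ\osigma$ with $w\in U(M)$ and $\sigma\in\oInn(A)$. Indeed, let $G$ act on $\Aut(M)$ by $(w,\sigma)\cdot\theta=\Ad w\circ\osigma\circ\theta$. If $\Ad u_n\to\id$, then Lemma \ref{lem:lift}, applied to $z=(u_n)_n$, gives $n$ and $v\in U(A)$ with $(u_nv^*,\Ad v)$ in a prescribed neighborhood of $1_G$. This element carries $\theta$ to $\Ad u_n\circ\theta$, so \eqref{eq:star} follows as above. The orbit of $\id$ is dense, and by Lemma \ref{lem:orbit} with $P=Q=G$ it is all of $\Aut(M)$.
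\end{remark}

\end{document}
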